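\documentclass[11pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{propo}{Proposition}
\newtheorem{lemma}[propo]{Lemma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Hom}{\operatorname{Hom}}

\parskip=\medskipamount
\title{Hamiltonization of Nonholonomic Systems: a Criterion for Two Degrees of Freedom, Global Hamiltonians and Obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask when the motions of a nonholonomic system are among the solutions of an unconstrained regular Lagrangian system. For kinetic systems with two degrees of freedom and any number of constraints, we give a necessary and sufficient local condition and a test for it by Lie brackets. For the class of Bloch, Fernandez and Mestdag we construct a Hamiltonian that is regular on the whole phase space and recovers every nonconstant motion. The Chaplygin sleigh admits no regular Lagrangian, even locally, and neither does a generic system with any number of degrees of freedom. On a single energy level a convex Lagrangian always exists locally for two degrees of freedom, while for three or more there is generically no regular one.
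\end{abstract}

\section{Introduction}

Our starting point is the paper \cite{BFM} of Bloch, Fernandez and Mestdag. They consider a class of kinetic nonholonomic systems that contains the nonholonomic particle, the knife edge and the vertically rolling disk. For this class they construct unconstrained regular Lagrangians whose extremals include the nonholonomic motions, and they pass from these to Hamiltonians. Two problems remain. First, the Lagrangians for the general member of the class have poles, so that some motions are lost, for instance those of a knife edge sliding along a straight line. Second, the method examines, one at a time, the infinitely many second-order systems that extend the nonholonomic equations. It therefore does not tell us how far the class can be enlarged.

Here we treat all these extensions at once. For every kinetic system with two degrees of freedom, that is, with a constraint distribution of rank two, we find a necessary and sufficient condition for a regular Lagrangian to exist near a nonzero velocity (Proposition~\ref{criterion}). On an open dense set it can be decided by computing Lie brackets (Proposition~\ref{test}). For the class of \cite{BFM} we remove the poles and obtain a single Hamiltonian, regular on all of phase space, that gives every nonconstant motion (Proposition~\ref{global}). In general one can neither add the states of rest nor make this Hamiltonian convex (Proposition~\ref{sharp}).

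One might hope that every nonholonomic system can be Hamiltonized in this way. We show that this fails for the Chaplygin sleigh (Proposition~\ref{sleigh}) and for generic systems of every rank and dimension (Proposition~\ref{generic}). If only one energy level is to be reproduced, the answer depends on the rank. In rank two it is always positive locally, even with a potential (Proposition~\ref{level}). In higher rank it is generically negative.

The problem has been studied from several sides since \cite{BFM}. Barbero-Li\~n\'an, Farr\'e Puiggal\'i and Mart\'in de Diego \cite{BFPM} recast it in terms of isotropic submanifolds. Anahory Simoes, Marrero and Mart\'in de Diego realized nonholonomic trajectories as Riemannian geodesics when they start at a fixed point \cite{radial} and, up to parametrization, when the system is a $\phi$-simple Chaplygin system \cite{simple}. Belrhazi and Mestdag \cite{BM1,BM2} derived necessary and sufficient algebraic and partial differential equations for a Riemannian extension that agrees with the given metric on the constraints, exactly or up to a conformal factor. We prescribe no form for the Lagrangian and assume no symmetry, and in rank two we solve the resulting equations.

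The word Hamiltonization is also used for a change of time that makes a reduced system Hamiltonian. The sleigh is treated in that sense in \cite{FMB}, and our negative result does not conflict with this. Our question also differs from the inverse problem of \cite{PMM}, which asks when a constrained system has Lagrange--d'Alembert form.

Section 2 fixes the notation and the examples. Section 3 formulates the inverse problem along the constraints and derives a necessary condition. Section 4 deals with Lagrangians for two degrees of freedom, section 5 with the global Hamiltonian, and section 6 with generic systems. We close with the cases that remain open.

\section{Nonholonomic systems}

Let $Q$ be a manifold of dimension $n$ with a Riemannian metric $g$, a potential $U$ and a distribution $\D$ of rank $k$, where $2\le k<n$. All data are smooth. A \emph{motion} is a curve with $\dot q\in\D$ along which the Euler--Lagrange expression of $\frac12 g(\dot q,\dot q)-U$ annihilates $\D$. The motions are the base integral curves of a vector field $\Gamma$ on $\D$, whose flow we denote by $\phi_t$. They conserve the energy $\frac12g(\dot q,\dot q)+U$, and the time reversal of a motion is a motion (see e.g.\ \cite{Bl}). Energy levels will always be taken in $\D$ and away from the zero section.

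The system is \emph{kinetic} if $U=0$. In that case the dilation field $\Delta$ of the vector bundle $\D$ satisfies
\[
[\Delta,\Gamma]=\Gamma .
\]
A \emph{Jacobi field} along a motion is the variation field of a family of motions, that is, the projection to $Q$ of $T\phi_t(w)$ for some $w\in T\D$.

The class of \cite{BFM} has coordinates $(r_1,r_2,s_\alpha)$, with kinetic energy and constraints
\begin{equation}\label{class}
\tfrac12\Big(I_1\dot r_1^2+I_2\dot r_2^2+\sum_\alpha I_\alpha\dot s_\alpha^2\Big),
\qquad \dot s_\alpha=-A_\alpha(r_1)\dot r_2 .
\end{equation}
The $I$'s are positive constants. We let $r_1$ range over an open interval, on which the $A_\alpha$ are smooth, and the other coordinates over $\R$. With $N=(I_2+\sum I_\alpha A_\alpha^2)^{-1/2}$, the remaining equations of motion say that
\begin{equation}\label{uc}
u=\dot r_1\quad\text{and}\quad c=\dot r_2/N(r_1)\quad\text{are constant.}
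\end{equation}
The Lagrangians found in \cite[Proposition 1]{BFM} for the whole class are
\[
\rho(\dot r_1)+\frac1{2N\dot r_1}\Big(C_2\dot r_2^2+\sum_\alpha C_\alpha\frac{\dot s_\alpha^2}{A_\alpha}\Big),
\]
and they require $\dot r_1\ne0$ and $A_\alpha\neq0$.

A classical system outside this class is the Chaplygin sleigh. It is a planar body of mass $m$ and central moment of inertia $I>0$, supported on a blade whose line passes through the centre of mass, at a distance $a>0$ from the contact point. Let $z=x+iy$ be the contact point and $\varphi$ the direction of the blade. The forward speed $v_1$ and the angular velocity obey $\dot v_1=a\dot\varphi^2$ and $(I+ma^2)\ddot\varphi=-ma\,v_1\dot\varphi$. Put $\kappa=\sqrt{1+I/(ma^2)}>1$ and take $a\kappa^2$ as the unit of length. The equations become
\begin{equation}\label{sleigheq}
\dot z=v_1e^{i\varphi},\qquad \dot\varphi=\kappa v_2,\qquad \dot v_1=v_2^2,\qquad \dot v_2=-v_1v_2 .
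\end{equation}

\section{Free Lagrangians and the inverse problem}

\subsection{The inverse problem along the constraints}

Let $W$ be an open subset of $\D$ or of an energy level. A \emph{free Lagrangian on $W$} is a smooth function $L$ on a neighbourhood of $W$ in $TQ$ whose Euler--Lagrange equations hold along every motion with velocity in $W$. It is \emph{regular} where its Hessian $L_{\dot q\dot q}$ is nonsingular. We call the system \emph{Hamiltonizable at $v\in\D$} if a neighbourhood of $v$ in $\D$ carries a free Lagrangian that is regular at $v$. In the language of \cite{BFM}, some associated second-order system is then variational near $v$.

A tangent vector to $W$ is \emph{vertical} if it projects to zero in $Q$. A one-form is \emph{semibasic} if it annihilates the vertical vectors. Such a form $\theta=\theta_idq^i$ is the same as a fibre-preserving map $W\to T^*Q$, and for vertical $Z$ we have $i_Zd\theta=Z(\theta_i)\,dq^i$.

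For any $L$, restrict $\theta=L_{\dot q^i}dq^i$ and $E=\dot q^iL_{\dot q^i}-L$ to $W$. Then
\[
i_\Gamma d\theta+dE=\Lie_\Gamma\theta-dL=\big(\Gamma(L_{\dot q^i})-L_{q^i}\big)\,dq^i .
\]
The $dq^i$ are independent on $W$, so
\begin{equation}\label{free}
L\text{ is free on }W\quad\Longleftrightarrow\quad i_\Gamma d\theta=-dE\ \text{ on }W.
\end{equation}
The next lemma is a constrained form of Crampin's version of the Helmholtz conditions \cite{Cr}. Its substance is in \cite{BFPM}; we include a proof because we need the regularity statement.

\begin{lemma}\label{forms}
The system is Hamiltonizable at $v$ if and only if, near $v$ in $\D$, there are a function $E$ and a closed two-form $\Omega$ such that
\begin{enumerate}
\item[(a)] $i_\Gamma\Omega=-dE$;
\item[(b)] $\Omega$ vanishes on pairs of vertical vectors;
\item[(c)] $i_Z\Omega\ne0$ for every nonzero vertical vector $Z$ at $v$.
\end{enumerate}
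\end{lemma}

\begin{proof}
Given $L$, take $\Omega=d\theta$. If the vertical vector $Z$ corresponds to $z\in\D_q$, then $i_Z\Omega=L_{\dot q\dot q}(z,\cdot)$, which gives (c).

Conversely, by (b) a local primitive of $\Omega$ is closed along the fibres. After subtracting an exact form we get a semibasic primitive $\theta$. Let $P$ be the orthogonal projection onto $\D$ and put
\[
L(\dot q)=\theta_{P\dot q}(\dot q)-E(P\dot q)+\tfrac\lambda2|\dot q-P\dot q|^2 .
\]
At a point of $\D$, the fibre derivative of $L$ in a direction $z$ is $\theta(z)+\Omega(Z,\Gamma)-dE(Z)$, where $Z$ corresponds to $Pz$. By (a) this equals $\theta(z)$. So $L$ induces the given $\theta$ and $E$, and it is free by (\ref{free}).

By (c), the Hessian at $v$ is injective on $\D_q$. Split $\D_q$ into the kernel of the restricted form $L_{\dot q\dot q}|_{\D_q\times\D_q}$ and a complement. Eliminating the nonsingular block of that complement leaves a matrix
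\[
\begin{pmatrix}0&B\\ B^T&C+\lambda\,\mathrm{Id}\end{pmatrix},
\]
where $B$ has independent rows and $B,C$ do not depend on $\lambda$. This matrix is nonsingular once $C+\lambda\,\mathrm{Id}$ is positive definite.
\end{proof}

Suppose that a fibre-preserving immersion $\theta:W\to T^*Q$ of an open set $W\subset\D$ carries $\Gamma$ to the vector field of a Hamiltonian $H$, regular or not. Then $\Omega=d\theta$ and $E=H\circ\theta$ satisfy (a)--(c). Our negative results therefore exclude such Hamiltonians as well.

\subsection{A necessary condition for kinetic systems}

Let the system be kinetic. A \emph{clock} on an open subset of $\D$ is a pair $(E,\mu)$, consisting of a function and a semibasic one-form, such that
\begin{equation}\label{clock}
\Gamma E=0,\qquad \Lie_\Gamma\mu=dE .
\end{equation}
Evaluating the second equation on $\Delta$ gives $\mu(\Gamma)=\Delta E$. The name refers to the uniform growth in the following lemma.

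\begin{lemma}\label{gauss}
If $L$ is a free Lagrangian on an open subset of $\D$, then its energy $E$ and the form $\mu=L_{\dot q\dot q}(\dot q,\cdot)$ make up a clock. For any clock, and along any motion in its domain, $\langle\mu,J\rangle$ is an affine function of $t$ for every Jacobi field $J$, and $\langle\mu,\dot q\rangle$ is constant.
\end{lemma}

\begin{proof}
With $\Omega=d\theta$ we have $\mu=i_\Delta\Omega$. From $i_\Gamma\Omega=-dE$ we get $\Gamma E=0$ and $\Lie_\Gamma\Omega=0$. Hence $\Lie_\Gamma\mu=i_{[\Gamma,\Delta]}\Omega=-i_\Gamma\Omega=dE$. For any clock, (\ref{clock}) integrates to
\begin{equation}\label{affine}
\phi_t^*\mu=\mu+t\,dE ,
\end{equation}
and the last two assertions follow.
\end{proof}

For a Riemannian Lagrangian, this is the identity behind the Gauss lemma. Gauss-type conditions were brought into the subject in \cite{radial,BM1}.

\section{Lagrangians for systems with two degrees of freedom}

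In this section $k=2$, so that $\dim\D=n+2$. Until section 4.4 the system is kinetic. We write $V$ for the generator of the rotations in the planes $\D_q$, which is defined locally up to sign. Away from the zero section, $\Delta$ and $V$ span the vertical spaces.

\subsection{The criterion}

In rank two, the necessary condition of section 3.2 is the only obstruction.

\begin{propo}\label{criterion}
A kinetic system of rank two is Hamiltonizable at a nonzero $v\in\D$ if and only if there is a clock $(E,\mu)$ near $v$ with $\mu_v\ne0$. Every such clock comes from a regular free Lagrangian.
\end{propo}

\begin{proof}
Necessity follows from Lemma~\ref{gauss}.

For sufficiency, let $\Sigma$ be the part of $\D$ over a hypersurface of $Q$ that passes through the base point of $v$ and is transverse to $v$. Near $v$, the field $\Gamma$ is transverse to $\Sigma$ and $\Delta$ is tangent to it. Let $\mathrm{pr}$ be the projection onto $\Sigma$ along the flow, and define $\tau$ by $\Gamma\tau=1$ and $\tau|_\Sigma=0$.

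On $\Sigma$, solve the ordinary differential equation $\Lie_\Delta\beta=\mu|_{T\Sigma}$, with $\beta=0$ at the points of a transversal to $\Delta$. Since $\mu(\Delta)=0$, we have $\beta(\Delta)=0$, and so $i_\Delta d\beta=\mu|_{T\Sigma}$. The closed form
\[
\Omega_0=\mathrm{pr}^*d\beta+dE\wedge d\tau
\]
satisfies $i_\Gamma\Omega_0=-dE$. As in Lemma~\ref{gauss}, it follows that $\Lie_\Gamma(i_\Delta\Omega_0)=dE$. At the points of $\Sigma$, the forms $i_\Delta\Omega_0$ and $\mu$ agree on $T\Sigma$, and both take the value $\Delta E$ on $\Gamma$. They satisfy the same equation along the flow, so $i_\Delta\Omega_0=\mu$ near $v$. In particular $\Omega_0(\Delta,V)=0$. Because the rank is two, this is condition (b) of Lemma~\ref{forms}.

It remains to arrange (c). The fields $\Gamma$ and $\Delta$ span an integrable plane field, which has $n$ independent first integrals near $v$ and does not contain $V$. Choose first integrals $f_1,f_2$ with $Vf_1(v)=1$ and $Vf_2(v)=0$, and put
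\[
\Omega=\Omega_0+df_1\wedge df_2 .
\]
Then $i_\Gamma\Omega=-dE$ and $i_\Delta\Omega=\mu$ still hold, and $i_V\Omega=i_V\Omega_0+df_2$ at $v$. The covector $df_2(v)$ can be chosen freely in a space of dimension $n-1\geq2$. We choose it so that $i_V\Omega$ is not a multiple of $\mu_v$, and apply Lemma~\ref{forms}.
\end{proof}

The proof also describes all solutions. Two forms $\Omega$ with the same clock differ by a closed two-form on the local space of unparametrized trajectories, and any such form may be added, subject only to (c). For the role of two-forms on path spaces in the unconstrained problem, see \cite{CMS}.

Suppose, for example, that $f$ is a function on $Q$ with $df\neq0$ and that $\ddot f=0$ along all motions. Then $(\dot f,df)$ is a clock, and the system is Hamiltonizable at \emph{every} nonzero velocity. The choice $f=r_1$ covers the class (\ref{class}), including the points where $\dot r_1=0$ or $A_\alpha=0$. Another instance is a function that is constant along $\D$. The two-wheeled carriage of \cite{BM1,BM2}, on its five-dimensional configuration space, has such a function, since its heading is tied to the difference of the wheel angles. It is thus Hamiltonizable at all nonzero velocities for all values of its parameters.

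\subsection{A test by Lie brackets}

Put $V_0=V$ and $V_{j+1}=[\Gamma,V_j]$. Let $r(v)$ be the least $j$ for which $V_j$ lies, at $v$, in the span of $\Gamma,V_0,\dots,V_{j-1}$. All these fields are tangent to the energy levels, which have dimension $n+1$, so $r\le n$. The function $r$ is lower semicontinuous, and hence locally constant on an open dense set.

Where $r=n$, the fields $\Delta,\Gamma,V_0,\dots,V_{n-1}$ form a frame. There we define functions $a,a_j$ and a vector field $K$ by
\begin{equation}\label{K}
V_n=a\Gamma+\sum_{j=0}^{n-1}a_jV_j,\qquad
K=nV_{n-1}-\sum_{j=1}^{n-1}j\,a_jV_{j-1}+a\Delta .
\end{equation}

\begin{propo}\label{test}
Let the system be kinetic of rank two, and let $r$ be constant near $v\ne0$.
\begin{enumerate}
\item[(i)] If $r<n$, the system is Hamiltonizable at $v$.
\item[(ii)] If $r=n$, it is Hamiltonizable at $v$ if and only if $\Gamma$ and $K$ have a common first integral $E$ near $v$ with $dE_v\ne0$.
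\end{enumerate}
In particular, if $r=n$ and the Lie algebra generated by $\Gamma$ and $K$ has constant rank near $v$, the system is Hamiltonizable at $v$ exactly when that rank is less than $n+2$.
\end{propo}

\begin{proof}
(i) The fields $\Delta,\Gamma,V_0,\dots,V_{r-1}$ span a proper subbundle of $T\D$ that is invariant under the flow. Take a nowhere vanishing section of its annihilator along a hypersurface transverse to $\Gamma$, and transport it by the flow. The result is a semibasic form $\mu$ with $\Lie_\Gamma\mu=0$. So $(0,\mu)$ is a clock, and Proposition~\ref{criterion} applies.

(ii) If $\Gamma E=0$, then $\Gamma(V_{j-1}E)=V_jE$. For a clock we also have $\Gamma(\mu(V_j))-\mu(V_{j+1})=V_jE$. By induction on $j$,
\begin{equation}\label{muframe}
\mu(\Delta)=\mu(V_0)=0,\qquad \mu(\Gamma)=\Delta E,\qquad \mu(V_j)=-j\,V_{j-1}E\quad(j\ge1).
\end{equation}
Applying $\mu$ to the first relation in (\ref{K}) gives $KE=0$.

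Conversely, let $\Gamma E=KE=0$, and define $\mu$ on the frame by (\ref{muframe}) with $j\le n-1$. The equation $KE=0$ says that (\ref{muframe}) also holds for $j=n$. We check $\Lie_\Gamma\mu=dE$ on the frame. On $V_j$, the left side is $-jV_jE+(j+1)V_jE=V_jE$. On $\Delta$, it is $\mu(\Gamma)=\Delta E$. On $\Gamma$, it is $\Gamma\Delta E=\Delta\Gamma E-\Gamma E=0$.

Clocks therefore correspond bijectively to common first integrals of $\Gamma$ and $K$. By (\ref{muframe}), $\mu_v=0$ if and only if $dE_v$ annihilates $\Delta,V_0,\dots,V_{n-2}$. Since $\Gamma E=KE=0$, this is equivalent to $dE_v=0$. Now (ii) follows from Proposition~\ref{criterion}, and the last assertion from the Frobenius theorem.
\end{proof}

The constant rank assumptions hold on an open dense subset of $\D$. The test is a nonholonomic counterpart of Muzsnay's use of the holonomy distribution of a spray \cite{Mu}, with $K$ in the role of a horizontal vector field.

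\subsection{The Chaplygin sleigh}

When the motions are known, it can be quicker to use Lemma~\ref{gauss} directly.

\begin{propo}\label{sleigh}
Every free Lagrangian of the sleigh (\ref{sleigheq}), on any open subset of $\D$, is singular at every point of that subset. The sleigh is nowhere Hamiltonizable.
\end{propo}

\begin{proof}
The set $v_2\neq0$ is dense and consists of nonzero velocities. So it suffices to show that $\mu=0$, for any clock, along any arc of a motion with $v_2\ne0$. After an isometry of the plane and an affine change of time, the arc is a piece of the solution
\[
v_1=\tanh t,\qquad v_2=\frac1{\cosh t},\qquad e^{i\varphi}=h(t)^\kappa,\qquad
h(t)=\frac{1+i\tanh(t/2)}{1-i\tanh(t/2)} .
\]
Identify the vectors in the span of $\partial_x,\partial_y$ with complex numbers. The symmetries $\partial_x$, $\partial_y$ and $R=\partial_\varphi+iz$ are Jacobi fields. From (\ref{sleigheq}),
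\[
\cosh t\;\dot q=\kappa R+Z,\qquad Z=\sinh t\,e^{i\varphi}-i\kappa z,
\]
and
\[
\dot Z=\cosh t\,e^{i\varphi},\qquad \ddot Z=(\sinh t+i\kappa)e^{i\varphi}.
\]
By Lemma~\ref{gauss}, $C=\langle\mu,\dot q\rangle$ is constant and $\langle\mu,R\rangle$ is affine in $t$. Moreover, on the span of $\partial_x,\partial_y$ the form $\mu$ is $w\mapsto\lambda w+\bar\lambda\bar w$, where $\lambda(t)$ is a complex polynomial of degree at most one and $\bar\lambda(t)$ has the conjugate coefficients. Hence
\begin{equation}\label{rel}
C\cosh t=\kappa\langle\mu,R\rangle+\lambda Z+\bar\lambda\bar Z .
\end{equation}
Differentiating twice gives
\[
C\cosh t=\big[\lambda\,(\sinh t+i\kappa)+2\lambda'\cosh t\big]h^{\kappa}
+\big[\bar\lambda\,(\sinh t-i\kappa)+2\bar\lambda'\cosh t\big]h^{-\kappa}.
\]
This identity continues analytically along any path that avoids the zeros and poles of $h$. The points $t_j=i\pi/2+2\pi ij$ are zeros of $h$, and there $\sinh t_j=i$ and $\cosh t_j=0$. Multiply by $h^\kappa$ and let $t\to t_j$. We obtain $i(1-\kappa)\bar\lambda(t_j)=0$ for every integer $j$. As $\kappa\neq1$, it follows that $\lambda=0$. Then $C=0$, and (\ref{rel}) gives $\langle\mu,R\rangle=0$. Since $\partial_x,\partial_y,R$ form a frame, $\mu=0$.
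\end{proof}

For $a=0$ the sleigh is the knife edge. An arbitrarily small displacement of the centre of mass along the blade thus destroys Hamiltonizability.

\subsection{Lagrangians for a single energy level}

The obstruction above comes from comparing motions of different speeds. It disappears when the energy is fixed, and we may then allow a potential. The next result extends to rank two distributions the local Finsler metrizability of path geometries on surfaces \cite{APB}.

\begin{propo}\label{level}
Consider any system $(g,U,\D)$ of rank two, a point $q_0$ and an energy $e>U(q_0)$. There are a neighbourhood $O$ of $q_0$ and a smooth Lagrangian on all of $TO$, fibrewise superlinear and with positive definite Hessian, whose Euler--Lagrange equations hold along all motions of energy $e$ in $O$. Up to parametrization, these motions are geodesics of a Finsler metric on $O$.
\end{propo}

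\begin{proof}
Choose coordinates centred at $q_0$ in which $g_{q_0}$ is Euclidean and $\D_{q_0}$ is the $(q^1,q^2)$-plane. Near $q_0$, the energy level $S$ is a circle bundle. Parametrize it by $(q,\vartheta)$, where $\vartheta$ is the angle in an orthonormal frame of $\D$ that equals $\partial_1,\partial_2$ at $q_0$. Let $S_0$ be the circle over $q_0$, and $\varrho$ its radius.

The hypersurface $q^1\cos\vartheta+q^2\sin\vartheta=0$ of $S$ contains the compact set $S_0$ and is transverse to $\Gamma$ along it. We can therefore extend $\vartheta$ and $q^2\cos\vartheta-q^1\sin\vartheta$ from this hypersurface to first integrals $\Theta\in\R/2\pi\mathbb Z$ and $b$ near $S_0$. The map $\vartheta\mapsto\vartheta+\pi$ reverses $\Gamma$ and preserves the hypersurface, so it sends $(\Theta,b)$ to $(\Theta+\pi,-b)$. The form $\beta=-b\,d\Theta$ is thus odd under this map, and $\beta(\partial_\vartheta)$ has a unique odd primitive $f$ with respect to $\vartheta$. The form $\theta=\beta-df$ is odd and semibasic, it is defined on all circles near $S_0$, and
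\[
d\theta=d\Theta\wedge db,\qquad i_\Gamma d\theta=0 .
\]
At the points of $S_0$ we have $db=\cos\vartheta\,dq^2-\sin\vartheta\,dq^1$, since the two sides agree on the hypersurface and vanish on $\Gamma$. Also $i_{\partial_\vartheta}d\theta=db$ there. Integrating in $\vartheta$ and using oddness, we find
\begin{equation}\label{theta0}
\theta=\cos\vartheta\,dq^1+\sin\vartheta\,dq^2\quad\text{on }S_0 .
\end{equation}

Put $L_0=|\dot q|^2/(2\varrho)+\varrho/2$, with the Euclidean norm of the coordinates, and let $L_0'$ be its fibre derivative. Let $\dot q\mapsto\hat v$ be a smooth fibre-preserving retraction of a neighbourhood of $S$ onto $S$. Let $\chi(\dot q)$ equal $1$ near $S_0$ and have compact support close to $S_0$. For small $q$ define
\[
L=L_0+\chi\cdot\big[\theta_{\hat v}(\dot q)-L_0(\hat v)-L_0'(\hat v)(\dot q-\hat v)\big].
\]
On $S$ we have $L=\theta(\Gamma)$. The fibre derivative of $L$ on $S$ is $\theta$, because $d\theta(\partial_\vartheta,\Gamma)=0$. Hence $E=0$ on $S$, and $L$ is free on $S$ by (\ref{free}).

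By (\ref{theta0}), the bracket vanishes identically over $q_0$. Since $\chi$ has compact support, $L$ is positive, superlinear and has positive definite Hessian over a neighbourhood $O$ of $q_0$. The zero level of its Hamiltonian is then fibrewise strongly convex and surrounds the origin. It is the unit cosphere bundle of a Finsler metric, whose geodesics are the reparametrized extremals with $E=0$.
\end{proof}

\section{Hamiltonian formulation on the full phase space}

We return to the class (\ref{class}), for which the local result of section 4.1 can be made global. The clock is $(\dot r_1,dr_1)$. It comes from the form $d\log|\dot r_1|\wedge dr_1$, and we cancel the pole of this form with a two-form on the space of trajectories.

\begin{propo}\label{global}
For every system (\ref{class}) there is a smooth function $H$ on all of $T^*Q$ with the following properties.
\begin{enumerate}
\item[(i)] The matrix $\partial^2H/\partial p\,\partial p$ is nonsingular everywhere.
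\item[(ii)] The submanifold $\mathcal C=\{p_\alpha=0\}$, where the $p_\alpha$ are the momenta conjugate to the $s_\alpha$, is invariant. The map $\partial H/\partial p$ is a covering of $\D$ minus its zero section by $\mathcal C$.
\item[(iii)] The base curves of the solutions of Hamilton's equations in $\mathcal C$ are exactly the nonconstant motions, with their time parametrization.
\end{enumerate}
\end{propo}

\begin{proof}
We first treat the variables $(r_1,r_2)$. In (\ref{uc}), write $u=\varrho\cos\vartheta$ and $c=\varrho\sin\vartheta$, with $\varrho>0$ and $\vartheta\in\R$. Let $\xi(r_1)$ be a primitive of $N$. Then $\varrho$, $\vartheta$ and
\[
b=\xi(r_1)\sin\vartheta-r_2\cos\vartheta
\]
are first integrals. The values taken by $(\vartheta,b)$ form an open set. On its closed submanifold $\cos\vartheta=0$, the value $b=\pm\xi(r_1)$ determines $r_1$. We may therefore choose a smooth positive function $\nu(\vartheta,b)$ on this open set, $2\pi$-periodic in $\vartheta$, such that
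\[
\nu=1/N(r_1)\quad\text{where }\cos\vartheta=0 .
\]
For $\cos\vartheta\ne0$, consider
\begin{align*}
\Omega&=\frac{du}{u}\wedge dr_1+\frac{\nu}{\cos\vartheta}\,d\vartheta\wedge db\\
&=\frac{d\varrho}{\varrho}\wedge dr_1+d\vartheta\wedge\big((N\nu-1)\tan\vartheta\,dr_1-\nu\,dr_2\big).
\end{align*}
The first line shows that $\Omega$ is closed and that $i_\Gamma\Omega=-du$. The second shows that it extends smoothly across $\cos\vartheta=0$, where both properties persist by continuity.

Integrating at fixed $(r_1,r_2)$, put
\[
P_1=\log\varrho+\int_0^\vartheta(N\nu-1)\tan\vartheta'\,d\vartheta',\qquad
P_2=-\int_0^\vartheta\nu\,d\vartheta' .
\]
The difference $dP_1\wedge dr_1+dP_2\wedge dr_2-\Omega$ is a multiple of $dr_1\wedge dr_2$. It is closed, so its coefficient does not depend on $\vartheta$. The coefficient vanishes at $\vartheta=0$, and hence everywhere.

At fixed $(r_1,r_2)$, the integrand $\nu$ is positive and periodic. So $(\varrho,\vartheta)\mapsto(P_1,P_2)$ is a diffeomorphism of $(0,\infty)\times\R$ onto $\R^2$. Thus $(r,P)$ are global canonical coordinates for $\Omega$, and $H_0(r,P)=\varrho\cos\vartheta$ is a smooth Hamiltonian for the flow (\ref{uc}). In particular,
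\[
\partial H_0/\partial P=(\varrho\cos\vartheta,\;N\varrho\sin\vartheta).
\]
On each fibre this is a covering map onto the punctured plane, so the Hessian of $H_0$ is nonsingular.

Finally, let
\[
H=H_0\Big(r_1,r_2,\;p_1,\;p_2-\sum_\alpha A_\alpha p_\alpha\Big)+\frac12\sum_\alpha p_\alpha^2 .
\]
In the fibre coordinates $(p_1,\,p_2-\sum A_\alpha p_\alpha,\,p_\alpha)$ its Hessian is block diagonal, which gives (i). The $p_\alpha$ are conserved. On $\mathcal C$, Hamilton's equations reduce to those of $H_0$ together with $\dot s_\alpha=-A_\alpha\dot r_2$. This gives (ii) and (iii).
\end{proof}

The last step is the Hamiltonian form of the usual lift from the base of a Chaplygin system (compare \cite{simple,BM2}). Each motion occurs in $\mathcal C$ once for every determination of the angle $\vartheta$.

For the nonholonomic particle, $N=(1+r_1^2)^{-1/2}$ and $\xi=\operatorname{arsinh}r_1$, and one can take $\nu=\cosh b$. If $N$ is constant, as for the vertically rolling disk, the choice $\nu=1/N$ gives
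\[
H=e^{p_1}\cos\Big(N\big(p_2-\textstyle\sum A_\alpha p_\alpha\big)\Big)+\frac12\sum p_\alpha^2 .
\]

Proposition~\ref{global} omits the states of rest, and its Hamiltonian is not convex. Neither feature can be avoided for the class as a whole. To see this, write $y=(r_2,s_\alpha)$, and let $Y(r_1)$ be a primitive of the vector $N\,(1,-A_\alpha)$.

\begin{propo}\label{sharp}
Suppose that the functions $1$, $r_1$, $Y_i$, $r_1Y_i$ are linearly independent on every interval. Then the system (\ref{class}) is not Hamiltonizable at any zero velocity. Moreover, no free Lagrangian on an open subset of $\D$ has a definite Hessian at a point with $\dot r_1=0$.
\end{propo}

\begin{proof}
The motions with $u\ne0$ are $r_1=r_1^0+ut$, $y=y^0+(c/u)Y(r_1)$. Hence $\partial_{y_i}$ and $\sum Y_i\partial_{y_i}$ are Jacobi fields. By Lemma~\ref{gauss}, the functions $\ell_i=\langle\mu,\partial_{y_i}\rangle$ and $\sum\ell_iY_i$ are all affine in $r_1$ along the motion. The hypothesis forces $\ell_i=0$. By continuity, $\mu=L_{\dot q\dot q}(\dot q,\cdot)$ is a multiple of $dr_1$ at every point of the domain.

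It follows that $L_{\dot q\dot q}(\dot q,\dot q)=0$ when $\dot r_1=0$. Next, put $\dot q=\varepsilon z$ with $z\in\D_q$, divide by $\varepsilon$ and let $\varepsilon\to0$. We find that the Hessian at the zero velocity maps the plane $\D_q$ into the line $\R\,dr_1$, so it is singular.
\end{proof}

The hypothesis holds for the nonholonomic particle, where $Y=(\operatorname{arsinh}r_1,-\sqrt{1+r_1^2})$. It also holds for the knife edge, where $Y$ is proportional to $(\sin r_1,-\cos r_1)$.

\section{Generic systems}

We now show that the behaviour of the sleigh is typical, and that Proposition~\ref{level} does not extend to higher rank. The reduction to a rank condition on jets is in the spirit of the theorem of Kruglikov and Matveev \cite{KM} that generic unconstrained path structures in dimension at least three are not variational. Here the examples have to be found among metric nonholonomic systems.

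\begin{propo}\label{generic}
Let $2\le k<n$. For a residual set of pairs $(g,\D)$ on $Q$, in the Whitney $C^\infty$ topology, the kinetic system is Hamiltonizable at no point of $\D$. If $k\ge3$, the residual set can be chosen so that, in addition:
\begin{enumerate}
\item[(i)] no nonempty open subset of an energy level carries a regular free Lagrangian;
\item[(ii)] no Finsler metric has among its unparametrized geodesics all the motions with velocity in a nonempty open subset of $\D$.
\end{enumerate}
\end{propo}

\begin{proof}
\emph{Step 1: reduction to one example.}
Let $v\in\D_q$ be nonzero and let $S$ be its energy level. Let $\mathcal V(t)\subset T_v\D$ be the preimage under $T\phi_t$ of the vertical space at $\phi_t(v)$. Consider the following linear problem.
\begin{itemize}
\item For $k=2$: find $\mu_0,\epsilon\in T_v^*\D$ such that $\mu_0+t\epsilon$ annihilates $\mathcal V(t)$.
\item For $k\geq3$: find a two-form on $T_vS$ that vanishes on $\mathcal V(t)\cap T_vS$.
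\end{itemize}
Call $v$ \emph{$m$-obstructed} if the problem, imposed up to order $m$ at $t=0$, has only the zero solution.

Let $v$ be $m$-obstructed. If $k=2$, then (\ref{affine}) gives $\mu_v=0$ for every clock, so every free Lagrangian is singular at $v$. If $k\ge3$ and $L$ is free near $v$ in $S$, then $d\theta$ is invariant under the flow and vanishes on pairs of vertical vectors. So it is zero on $T_vS$. This means that the Hessian of $L$ at $v$ annihilates the orthogonal complement of $v$ in $\D_q$. Hence $L$ is not regular. Nor is it a Finsler function, whose Hessian has kernel $\R v$. Since a Finsler function as in (ii) would be a free Lagrangian, this covers (ii) as well.

Regularity is an open condition, and being obstructed is invariant under dilation. It therefore suffices to show that, for generic $(g,\D)$, the $m$-obstructed vectors are dense in $\D$.

Being $m$-obstructed is a maximal rank condition on a matrix that depends analytically on $v$ and on a finite jet of $(g,\D)$ at $q$. The triples consisting of a jet of $g$, a jet of $\D$ and a nonzero $v\in\D_q$ form a connected analytic manifold. Suppose that one triple is $m$-obstructed. Then the jets admitting an $m$-obstructed vector form an open dense set, and for each of them such vectors are dense in $\D_q$. Requiring this of the jets at a countable dense set of points of $Q$ defines the residual set we want.

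It remains to give one example for each $(k,n)$. Our examples are analytic, and it is enough to show that the problem, imposed for all $t$ in an interval containing $0$, has only the zero solution. Indeed, a solution to all orders is a solution on the interval, and the finite-dimensional spaces of solutions of order $m$ stabilize as $m$ grows.

\emph{Step 2: an example for $k=2$.}
Near $(1,0,\dots,0)\in\R^n$, let
\[
e_1=\partial_1,\qquad e_2=\sum_{i=1}^nY_i'(q^1)\,\partial_i,\qquad Y_i(s)=s^{2i}.
\]
Since $n\ge3$, the fields $e_1,e_2,[e_1,e_2]$ are independent. Choose an analytic metric for which they are orthonormal, and let $\D$ be spanned by $e_1,e_2$. Because $[e_1,e_2]$ is orthogonal to $\D$, the Koszul formula shows that the motions are the solutions of $\dot q=v_1e_1+v_2e_2$ with constant $v_1,v_2$.

Along the motion $q=(s,0,\dots,0)$, $s=1+t$, the fields $\partial_i$ and $\sum Y_i(s)\partial_i$ are Jacobi fields. A solution $\mu_0+t\epsilon$, pushed forward by $\phi_t$, is a semibasic covector $\mu(t)$ whose pairing with each Jacobi field is affine. Thus $\ell_i=\langle\mu,\partial_i\rangle$ and $\sum\ell_is^{2i}$ are all affine in $s$. This forces $\ell_i=0$, and so $\mu_0=\epsilon=0$.

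\emph{Step 3: a family of systems for $k\geq3$.}
Use coordinates $(x,\xi,\eta)\in\R\times\R^{k-1}\times\R^{n-k}$. The family depends on three functions of $x$: a vector $\beta\in\R^{n-k}$ and linear maps
\[
B:\R^{k-1}\to\R^{n-k},\qquad C:\R^{k-1}\times\R^{k-1}\times\R^{n-k}\to\R^{n-k}.
\]
Put $f=e^{2\beta\cdot B\xi}$ and define $\R^{n-k}$-valued one-forms
\[
\omega=d\eta-B\xi\,dx,\qquad \sigma=f\beta\,dx-C(d\xi,\xi\,dx,\eta\,dx).
\]
Let $\D=\ker\omega$ and
\[
g=f\,dx^2+|d\xi|^2+2\,\sigma\cdot\omega+M|\omega|^2 .
\]
For a large constant $M$, this is positive definite near a given compact segment of the $x$-axis.

Along a curve tangent to $\D$, the terms containing $\omega$ contribute $\sigma(\dot q)\cdot d\omega(\dot q,\delta q)$ to the Euler--Lagrange expression on $\delta q\in\D$. Taking $\delta q$ in the $\xi$-directions, we get
\[
\ddot\xi=fB^T\beta\,\dot x^2-\dot x\,B^T\sigma(\dot q)=\dot x\,B^TC(\dot\xi,\dot x\xi,\dot x\eta).
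\]
On the level $S$ of unit speed, the remaining equations are $\dot\eta=\dot x\,B\xi$ and $f\dot x^2+|\dot\xi|^2=1$. So $x=t$, $\xi=0$, $\eta=0$ is a motion. With $\zeta$ denoting the variation of $x$, the linearized equations along it are
\begin{equation}\label{lin}
\dot\pi=B^TC(\pi,\xi,\eta),\qquad \dot\xi=\pi,\qquad \dot\eta=B\xi,\qquad \dot\zeta=-\beta\cdot B\xi .
\end{equation}
Write the state space as $T=F\oplus T_\zeta$, with $F=T_\pi\oplus T_\xi\oplus T_\eta$. If $\Phi(t)$ is the fundamental matrix of (\ref{lin}), then $\mathcal V(t)\cap T_vS=\Phi(t)^{-1}T_\pi$.

\emph{Step 4: choice of $B,C,\beta$.}
Let $\mathcal A$ be the set of coefficient matrices of (\ref{lin}) for all constant values of $B,C,\beta$. We regard a linear map defined on some of the summands of $T$ as zero on the others. The linear span of $\mathcal A$ contains the identification $A_0:T_\pi\to T_\xi$, obtained for $B=0$. It also contains $\Hom(T_\xi,T_\eta\oplus T_\zeta)$. Finally it contains $\Hom(F,T_\pi)$, because the products $B^TC$ include all maps of rank one.

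Brackets of $A_0$ with $\Hom(F,T_\pi)$ yield $\Hom(F,T_\xi)$. Brackets of the latter with $\Hom(T_\xi,T_\eta\oplus T_\zeta)$ yield $\Hom(F,T_\eta\oplus T_\zeta)$. So $\mathcal A$ generates the Lie algebra $\Hom(F,T)$. The corresponding connected group $G$ consists of the orientation-preserving automorphisms of $T$ that fix $T_\zeta$ pointwise.

Let $\mathcal W$ be the space of two-forms on $T$ that vanish on all the subspaces
\[
e^{-t_1A_1}\cdots e^{-t_jA_j}\,T_\pi,\qquad j\ge0,\quad t_i\ge0,\quad A_i\in\mathcal A .
\]
It is invariant under pull-back by $e^{-tA}$ for $t\ge0$ and $A\in\mathcal A$. By differentiation it is invariant under $\mathcal A$, hence under $\Hom(F,T)$, and hence under $G$. Since $k\ge3$, the space $T_\pi$ contains a two-plane. The $G$-orbit of this plane consists of all two-planes not containing $T_\zeta$, which is a dense set. Therefore $\mathcal W=0$.

Among all piecewise constant $B,C,\beta$ on all intervals $[0,t_*]$, choose one that minimizes the dimension of the space of two-forms vanishing on every $\Phi(t)^{-1}T_\pi$, $0\le t\le t_*$. This space is zero. For if it contained $\Omega\ne0$, then $(\Phi(t_*)^{-1})^*\Omega$ would not lie in $\mathcal W$, and a suitable continuation beyond $t_*$ would lower the dimension.

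Finitely many values of $t$ already force the two-form to vanish, and this property is open in the corresponding matrices $\Phi(t)$. Approximate $B,C,\beta$ on $[0,t_*]$ boundedly and almost everywhere by polynomials. The fundamental matrices converge uniformly, so a good enough approximation is the required analytic example.
\end{proof}

\section{Open Problems and Conclusions}

For kinetic systems with two degrees of freedom, local Hamiltonizability at a nonzero velocity is equivalent to the existence of a nonvanishing clock. This explains the construction of \cite{BFM}: it works because the coordinate $r_1$ moves uniformly. The poles of the Lagrangians found there can be removed, but the method cannot be extended to all systems.

The choice of configuration space matters. If we adjoin one coordinate $f$ with the constraint $\dot f=0$, then $(0,df)$ is a clock. So every kinetic system of rank two, the sleigh included, becomes Hamiltonizable at all nonzero velocities in one more dimension. Proposition~\ref{sleigh} shows that this extra dimension cannot be spared.

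Three questions remain open here. In rank three or more, a clock is still necessary and a generic system is not Hamiltonizable, but we have no criterion that singles out the exceptional systems. With a potential, Proposition~\ref{level} treats each energy separately, and we do not determine when a single Lagrangian serves for all energies. Finally, apart from Proposition~\ref{global}, our existence results are local in $Q$, and we do not know when the Finsler metrics of section 4.4 can be chosen globally.

\end{document}
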